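# d-critical loci without symmetric obstruction theories

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Preamble

This work decides whether every d-critical locus has a symmetric obstruction theory, and whether it comes from a $(-1)$-shifted symplectic derived scheme. Both statements hold when two affine open sets cover the underlying scheme. Both fail for a projective surface.

#### Critical loci and their globalizations

The moduli spaces of Donaldson–Thomas theory are locally critical loci of functions on smooth varieties. There are three ways of recording this fact globally. The richest is a $(-1)$-shifted symplectic derived scheme [PTVV13]. Its classical truncation carries a symmetric obstruction theory [Beh09], which gives the virtual class. By a theorem of Brav–Bussi–Joyce [BBJ19], the truncation also carries a d-critical structure in the sense of Joyce [Joy15], which gives the perverse sheaves of vanishing cycles [BBD+15].

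#### The lifting problem

A d-critical structure determines the other two structures Zariski locally. Joyce pointed out that the local models may fail to glue [Joy15, Thm. 1.1 and Fig. 1]. His Example 2.17 shows that a global lift need not be unique, but it leaves existence open. Jiang records that it is not known whether a d-critical scheme admits a symmetric obstruction theory [Jia18, Sect. 4.1].

The known global results use weaker notions. Kiem–Li [KL12] and Jiang [Jia18] construct symmetric semi-perfect obstruction theories, and Kiem–Savvas [KS19, Thm. 5.4] construct almost perfect ones. In the opposite direction, Pandharipande–Thomas [PT14] showed that a scheme with a symmetric obstruction theory need not be locally a critical locus. The related problem of lifting an obstruction theory to a derived scheme was studied by Schürg [Sch13].

#### Results

We prove the following two statements.

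1. In every dimension $n\ge2$ there is a projective, oriented d-critical locus whose underlying scheme has no symmetric obstruction theory at all. In particular, the truncation functor of Brav–Bussi–Joyce is not essentially surjective.
2. A d-critical locus covered by two affine open sets is the truncation of a $(-1)$-shifted symplectic derived scheme. This includes all affine d-critical loci and all those of dimension at most $1$.

A projective surface is covered by three affine open sets. The results are therefore sharp both in the dimension and in the number of open sets.

The first statement rests on a constraint imposed by symmetry: the obstruction to gluing a family of local square-zero extensions must pair to zero with that family. We violate this constraint by twisting an embedded component of a global critical locus.

### 1.2 Structure of this work

Section 2 contains the recollections. In Section 3 we prove the constraint, and in Section 4 we construct the counterexample. Section 5 proves the existence of lifts, and is independent of Sections 3 and 4.

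### 1.3 Notations and conventions

We work over an algebraically closed field $k$ of characteristic $0$. Classical schemes are separated and of finite type. We write $L_X$ for the truncation of the cotangent complex to degrees $\ge-1$. If $X$ is closed in a smooth scheme $U$ with ideal $I$, then $L_X=[I/I^2\to\Omega_U|_X]$. Restrictions of complexes are derived.

# Part I. Prerequisites

## 2. d-critical loci and obstruction theories

We recall the three structures of the introduction, together with the deformation theory that we need.

### 2.1 d-critical loci

Let $X\subset U$ be a closed embedding into a smooth scheme, with ideal $I$. The sheaf
$$\mathcal S_X=\ker\big(d:\mathcal O_U/I^2\longrightarrow\Omega_U/I\Omega_U\big)$$
does not depend on $U$, and so it is defined for every $X$. It is contravariant in $X$, and pullbacks are computed by extending a morphism to the ambient schemes [Joy15, Thm. 2.1 and Prop. 2.3]. A function $f$ *represents* a section $s$ of $\mathcal S_X$ if $s=f$ modulo $I^2$.

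**Definition 2.1.** A *d-critical locus* is a scheme $X$ with a global section $s$ of $\mathcal S_X$ vanishing on $X_{\rm red}$, such that Zariski locally $X=\mathrm{Crit}(f)\subset U$ with $U$ smooth and $f$ representing $s$. The pair $(U,f)$ is a *critical chart*.

Every closed embedding of a d-critical locus into a smooth scheme locally underlies a critical chart [Joy15, Prop. 2.7].

There is a canonical line bundle $K_{X,s}$ on $X_{\rm red}$ with fibres $(\det T_x^*X)^{\otimes2}$. On a chart whose Hessian vanishes along $X_{\rm red}$, it is $(\det\Omega_U)^{\otimes 2}|_{X_{\rm red}}$, with the evident identification of the fibres [Joy15, Thm. 2.28]. An *orientation* is a square root of $K_{X,s}$.

**Lemma 2.2.** *Let $f$ represent $s$. Let $\rho$ be an automorphism of the sheaf of $k$-algebras $\mathcal O_U/I^2$ which preserves $I/I^2$ and fixes $f$. Then the induced automorphism of $X$ preserves $s$.*

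*Proof.* We may assume that $U$ is closed in $\mathbb A^N$. Lifting the images of the coordinates under $\rho$ gives a morphism $\Psi:U\to\mathbb A^N$. If $\tilde f$ represents $s$ on $\mathbb A^N$, then $\tilde f|_U\equiv f$ modulo $I^2$. The pullback of $s$ is represented by $\Psi^*\tilde f\equiv\rho(f)=f$. ∎

### 2.2 Derived enhancements

The derived critical locus $\mathbf{Crit}(f)$ is the spectrum of the Koszul complex of $df:T_U\to\mathcal O_U$. Its symplectic form is the de Rham differential of the tautological $1$-form $\mathrm{id}\in T_U\otimes\Omega_U$.

The truncation of a $(-1)$-shifted symplectic derived scheme $(\mathbf X,\omega)$ has a unique d-critical structure $s$ with the following property: every open subscheme equivalent to some $\mathbf{Crit}(f)$, with $f$ vanishing on the reduced critical locus, gives a critical chart [BBJ19, Thm. 6.6]. We call $(\mathbf X,\omega)$ an *enhancement* of $(X,s)$.

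**Definition 2.3.** A *symmetric obstruction theory* on $X$ consists of:

- a perfect complex $E$ of amplitude $[-1,0]$;
- a morphism $\phi:E\to L_X$ which is bijective on $h^0$ and surjective on $h^{-1}$;
- a symmetric form $\beta:E\otimes E\to\mathcal O_X[1]$ inducing an isomorphism $\theta:E\to E^\vee[1]$.

The truncation of any $(-1)$-shifted symplectic derived scheme has such a structure [PTVV13, Sect. 3.2].

### 2.3 Square-zero extensions

Let $B\subset X$ be a closed subscheme, and put
$$\mathcal T^i=\mathcal Ext^i_X(L_X,\mathcal O_B).$$
Thus $\mathcal T^0$ is the sheaf of derivations $\mathcal O_X\to\mathcal O_B$. Square-zero extensions of $X$ by $\mathcal O_B$ are classified by $\mathrm{Ext}^1(L_X,\mathcal O_B)$, and $\mathcal T^0$ is their sheaf of automorphisms [Ill71, Ch. III, Sect. 1.2]. The local-to-global spectral sequence has a differential
$$d_2:H^0(B,\mathcal T^1)\longrightarrow H^2(B,\mathcal T^0).$$

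We will compute it as follows. Let $B=B_1\cup B_2$ be an open cover, and suppose that we have an extension over each $B_i$. Suppose also that over $B_1\cap B_2$ one is the twist of the other by a class $\tau\in H^1(B_1\cap B_2,\mathcal T^0)$. Then their local classes glue to a section $\kappa$ of $\mathcal T^1$, and
$$d_2\kappa=\pm\,\delta\tau,\tag{1}$$
where $\delta$ is the Mayer–Vietoris boundary map. This follows by applying the Mayer–Vietoris sequence to the truncation triangle that defines $d_2$.

# Part II. Results

## 3. A quadratic constraint

We show that a symmetric obstruction theory restricts the possible values of $d_2$. Throughout this section, $B$ is a projective scheme.

**Lemma 3.1.** *Let $G$ be a perfect complex of amplitude $[-1,0]$ on $B$, with a symmetric form $\beta:G\otimes G\to\mathcal O_B[1]$. Denote by $\langle-,-\rangle$ the induced pairing $h^0G\otimes h^{-1}G\to\mathcal O_B$, and by $d_2:H^0(h^0G)\to H^2(h^{-1}G)$ the differential of the hypercohomology spectral sequence. Then, for every $a\in H^0(h^0G)$,*
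$$\langle a,d_2a\rangle=0\quad\text{in }H^2(B,\mathcal O_B).$$

*Proof.* Represent $G$ by a map of vector bundles $d:G^{-1}\to G^0$. Pulling back along a surjection, we may assume that $G^0$ is a sum of copies of $\mathcal O(-m)$ with $H^1(B,\mathcal O(2m))=0$. Then $H^1((G^0\otimes G^0)^\vee)=0$, so $\beta$ is represented by a chain map. By averaging, we may take this chain map to be symmetric. The chain map condition then says that
$$h(b,b')=\beta(db,b')$$
is a symmetric form on $G^{-1}$. In particular, it only depends on $db$ and $db'$.

On an affine open cover, choose lifts $a_i\in G^0$ of $a$ and sections $b_{ij}\in G^{-1}$ with $db_{ij}=a_j-a_i$. Up to sign, $d_2a$ is the class of $o_{ijk}=b_{jk}-b_{ik}+b_{ij}$. Put $\gamma_{ij}=\beta(a_i+a_j,b_{ij})$. Writing $b=b_{ij}$ and $b'=b_{jk}$, we have $db_{ik}=d(b+b')$, and so
$$\gamma_{jk}-\gamma_{ik}+\gamma_{ij}=2\beta(a_i,o_{ijk})+h(2b+b',b')-h(b+b',b+b')+h(b,b).$$
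The last three terms cancel because $h$ is symmetric. Hence the cocycle $\beta(a_i,o_{ijk})$ is a coboundary. ∎

Now let $B\subset X$ be closed, and let $(E,\phi,\beta)$ be a symmetric obstruction theory on $X$. The isomorphism $\theta$ transports $\beta$ to a symmetric form on $G=(E|_B)^\vee[1]$. The dual of $\phi$ identifies $\mathcal T^0$ with $h^{-1}G$ and maps $\mathcal T^1$ to $h^0G$. We obtain a pairing
$$\langle-,-\rangle:\mathcal T^1\otimes\mathcal T^0\longrightarrow\mathcal O_B.$$

**Proposition 3.2.** *For every $\kappa\in H^0(B,\mathcal T^1)$, we have $\langle\kappa,d_2\kappa\rangle=0$.*

*Proof.* The dual of $\phi$ induces a morphism of spectral sequences, so it commutes with $d_2$. We conclude by Lemma 3.1. ∎

## 4. The counterexample

We begin with a global critical locus $Y$ and a natural square-zero extension $W$ of it. We then twist $Y$ in such a way that the local pieces of $W$ no longer glue, and we show that the resulting obstruction contradicts Proposition 3.2.

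### 4.1 Statement of the main theorem

**Theorem 4.1.** *For every $n\ge2$, there is a projective, oriented d-critical locus $(X,s)$ of dimension $n$, with $X_{\rm red}$ an abelian variety, such that $X$ has no symmetric obstruction theory. In particular, $X$ is not the truncation of any $(-1)$-shifted symplectic derived scheme.*

No compatibility between the obstruction theory and $s$ is assumed.

### 4.2 A global critical locus

Let $C$ be an elliptic curve. Choose a double cover $u=u_1/u_0:C\to\mathbb P^1$ which is ramified at a point $p$ with $u(p)=1$. Fix a non-zero invariant vector field $\partial$ on $C$, and let $\alpha$ be the dual $1$-form. The function $u'=\partial u$ has a simple zero at $p$.

On the total space $V$ of $u^*\mathcal O(-1)^{\oplus2}$, with fibre coordinates $x,y$, consider the function $f=g+\tilde g$, where
$$g=u_0^4(x^4+y^4)+u_1^4x^2y^2,\qquad \tilde g=(u_0^5+u_1^5)(x^5+2y^5).$$
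Where $u\ne\infty$, we trivialize $V$ by setting $u_0=1$, and we lift $\partial$ so that $\partial x=\partial y=0$. There we have
$$g_x=4x^3+2u^4xy^2,\qquad g_y=2u^4x^2y+4y^3 .$$

**Lemma 4.2.** *The zero section $C$ is a connected component of $\mathrm{Crit}(f)_{\rm red}$.*

*Proof.* It is contained in the critical locus. Suppose that an irreducible component $Z$ of the critical locus meets $C$ without being contained in it. The function $f$ is constant on $Z$, hence zero. Euler's identity gives $4g+5\tilde g=0$ on $Z$, and so $\tilde g=0$ on $Z$.

Blow up $C$. The strict transform of $Z$ meets the exceptional divisor in some point $(c,[x:y])$, at which $g_x=g_y=\tilde g=0$. The first two equations force one of the following:

- $u(c)=\infty$ and $xy=0$;
- $u(c)^8=4$ and $x^4=y^4$.

In both cases $u_0^5+u_1^5\ne0$ and $x^5+2y^5\neq0$. This contradicts $\tilde g=0$. ∎

Let $A$ be an abelian variety of dimension $n-1$. Remove the other components of the critical locus from $V$, and let $U$ be the product of the result with $A$. We pull back $f$, $\partial$ and $\alpha$ to $U$, and put
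$$Y=\mathrm{Crit}(f)\subset U,\qquad B=Y_{\rm red}=C\times A.$$
Denote by $I$ and $\mathfrak m$ the ideals of $Y$ and $B$. We regard all sheaves as sheaves on the topological space $B$. Where $u\neq\infty$, we have
$$I=(f_x,f_y,\partial f)\subset\mathfrak m^3,\qquad \partial f=u'\psi,\qquad \psi=4u^3x^2y^2+5u^4(x^5+2y^5)\in\mathfrak m^4 .$$

Let $\mathcal O$ be the local ring of $U$ at the generic point of $B$, and let $K=k(B)$ be its residue field. The image of $I$ in $\mathfrak m^3/\mathfrak m^4$ is the plane
$$\Pi=Kg_x\oplus Kg_y.$$
The next lemma says that $Y$ is not locally trivial in the direction of $C$.

**Lemma 4.3.** *If a derivation $v$ of $\mathcal O$ preserves $I$, then $\alpha(v)\in\mathfrak m$.*

*Proof.* Otherwise, we can rescale $v$ so that $v=\partial+v_1\partial_x+v_2\partial_y+v_3$, where $v_3$ is tangent to $A$ and hence kills $f_x$ and $f_y$. The quadratic part of $v(f_x)$ vanishes. Since $g_{xx}$ and $g_{xy}$ are linearly independent over $K$, this gives $v_1,v_2\in\mathfrak m$.

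Let $\ell\in\mathfrak{gl}_2(K)$ be the linear part of $v_1\partial_x+v_2\partial_y$. Taking cubic parts, we see that $\partial+\ell$ preserves $\Pi$. The elements $\ell$ with this property form an affine space. It is stable under the finite group generated by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$, because this group preserves $\Pi$ and commutes with $\partial$. By averaging, we may assume that $\ell$ is invariant, and so a multiple of the Euler vector field.

It follows that $\partial$ preserves $\Pi$. But $\partial g_x=8u^3u'xy^2$ is not in $\Pi$, since every non-zero element of $\Pi$ involves $x^3$ or $y^3$. ∎

A vector field which kills $f$ preserves $I$. By Lemma 4.3, the formula
$$\kappa(v(f))=\alpha(v)|_B$$
therefore defines a surjective $\mathcal O_U$-linear map $\kappa:I\to\mathcal O_B$. Its kernel $I_1$ contains $\mathfrak mI$. Thus
$$W=V(I_1)\subset U$$
is a square-zero extension of $Y$ by $I/I_1\cong\mathcal O_B$. Where $u\neq\infty$, we have $\kappa(f_x)=\kappa(f_y)=0$ and $\kappa(\partial f)=1$.

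### 4.3 The twist

Choose an affine open neighbourhood $R\subset C$ of $p$ on which $u\neq\infty$ and $u^8\neq4$, and on which $u'$ vanishes only at $p$. Put $R^\circ=R\setminus\{p\}$ and $C^\circ=C\setminus\{p\}$.

At each point of $R$, the binary cubics $g_x$ and $g_y$ are coprime, so they generate all quintics. By Nakayama's lemma, $\mathfrak m^5=\mathfrak m^2(f_x,f_y)$ over $R\times A$. Hence
$$\mathfrak m^5\subset I_1\quad\text{and}\quad\mathfrak m^8\subset I^2\qquad\text{over }R\times A.\tag{2}$$

Fix a non-zero class $\eta\in H^1(A,\mathcal O_A)$, represented by a cocycle $\eta_{ij}$ on an affine open cover $\{A_i\}$. The derivation $\psi\partial$ maps $\mathfrak m^r$ into $\mathfrak m^{r+4}$ for all $r\ge0$. Therefore, the maps
$$\rho_{ij}=\mathrm{id}+\eta_{ij}\,\psi\,\partial$$
are algebra automorphisms of $\mathcal O_U/\mathfrak m^8$ over $R\times(A_i\cap A_j)$, and they satisfy the cocycle condition.

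**Lemma 4.4.**

1. *The $\rho_{ij}$ induce automorphisms of $Y$ which preserve its d-critical structure.*
2. *They induce automorphisms of $W$ which are the identity on $I/I_1$.*
3. *Over $R^\circ$ they are the identity on $Y$, and they act on $W$ through the sections $(\eta_{ij}/u')\,\partial$ of $\mathcal T^0$.*

*Proof.* By (2), we have $(\rho_{ij}-\mathrm{id})(I)\subset\mathfrak m^7\subset I_1$. So $\rho_{ij}$ preserves $I$ and $I_1$, and it is the identity on their quotient. It descends to $\mathcal O_U/I^2$ by (2), and it fixes $f$ because $f\in\mathfrak m^4$. Lemma 2.2 now gives (1). Over $R^\circ$, the function $\psi=\partial f/u'$ lies in $I$ and $\kappa(\psi)=1/u'$, which gives (3). ∎

Let $X_R$ be the twist of $Y|_{R\times A}$ by the cocycle $\rho_{ij}$. By Lemma 4.4(3), it coincides with $Y$ over $R^\circ\times A$.

**Definition 4.5.** The scheme $X$ is obtained by gluing $X_R$ and $Y|_{C^\circ\times A}$ over $R^\circ\times A$.

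**Proposition 4.6.** *The scheme $X$ is a projective, oriented d-critical locus with $X_{\rm red}=B$.*

*Proof.* The local d-critical structures glue by Lemma 4.4(1). The $\rho_{ij}$ are the identity modulo $\mathfrak m$, so $X_{\rm red}=B$ and $X$ is proper.

The $\rho_{ij}$ are $\mathcal O_A$-linear, so there is a morphism $X\to A$. Take a point $p'\in C\setminus R$. The pullback of $\mathcal O_C(p')$ to $Y|_{C^\circ\times A}$ glues with the trivial bundle on $X_R$. Tensoring with the pullback of an ample bundle on $A$ gives a line bundle on $X$. It is ample on $X_{\rm red}$, hence ample.

Finally, the Hessians of our charts vanish along $B$. Thus $\Omega_X|_B$ is a vector bundle, and its determinant is a square root of $K_{X,s}$. ∎

### 4.4 The obstruction class

From now on, $\mathcal T^0$ and $\mathcal T^1$ refer to the embedding $B\subset X$. The vector field $\partial$ on $B$ gives a global section of $\mathcal T^0$.

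We have two square-zero extensions by $\mathcal O_B$ of open subschemes of $X$. The first is $W$ over $C^\circ\times A$. The second is the twist of $W$ by the $\rho_{ij}$ over $R\times A$. By Lemma 4.4(3), they differ on the overlap by the class of $(\eta_{ij}/u')\,\partial$. Their local classes thus glue to a section of $\mathcal T^1$, which we again denote by $\kappa$. Formula (1) gives
$$d_2\kappa=\pm\,\delta[\eta/u']\cdot\partial,\qquad\text{where }\ \delta[\eta/u']\in H^2(B,\mathcal O_B).\tag{3}$$

**Lemma 4.7.** *We have $\delta[\eta/u']\neq0$.*

*Proof.* For an affine open $S\subset C$, we have $H^1(S\times A,\mathcal O)=\mathcal O(S)\otimes H^1(A,\mathcal O_A)$. If the class were zero, the Mayer–Vietoris sequence would give $1/u'=r_1+r_2$ with $r_1\in\mathcal O(C^\circ)$ and $r_2\in\mathcal O(R)$. Then $r_1$ would have a simple pole at $p$ and no other pole. An elliptic curve has no such function. ∎

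### 4.5 Proof of the main theorem

It remains to control the pairing of Section 3 for an arbitrary symmetric obstruction theory. The idea is that self-duality respects orders of vanishing, and these single out the direction of $C$.

**Lemma 4.8.** *For any symmetric obstruction theory on $X$, the function $\langle\kappa,\partial\rangle$ is a non-zero constant.*

*Proof.* It is a regular function on $B$, hence constant. We compute it at the generic point, where the local ring of $X$ is $\mathcal O/I$.

Represent $E$ by a minimal complex $d:P^{-1}\to P^0$ of free $\mathcal O/I$-modules, and represent $\phi$ and $\theta$ by chain maps. Since $I\subset\mathfrak m^3$, the differential of $L_X$ vanishes modulo $\mathfrak m$. Thus $\phi$ identifies $P^0$ with $\Omega_U\otimes\mathcal O/I$. By the conditions on $h^0$ and $h^{-1}$, the map $\phi:P^{-1}\to I/I^2$ is then surjective, and $d$ is its composite with the de Rham differential.

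The map $\theta$ is a quasi-isomorphism of minimal complexes, so it is an isomorphism of complexes. In particular, it identifies $P^{-1}$ with $T_U\otimes\mathcal O/I$, and it intertwines $d$ with its transpose, up to sign. The transpose sends a vector field $v$ to the functional $b'\mapsto v(\phi(b'))$. Hence, for $b\in P^{-1}$ and $v=\theta(b)$, and for any ideal $\mathfrak a\supset I$,
$$db\in\mathfrak aP^0\iff v(I)\subset\mathfrak a.\tag{4}$$
By the definition of the pairing, we also have $\langle\kappa,v|_B\rangle=\pm\kappa(\phi(b))$.

Take $b=\theta^{-1}(\partial)$, and let $h\in I$ represent $\phi(b)$. Since $\partial(I)\subset\mathfrak m^3$, statement (4) shows that $h_x,h_y\in\mathfrak m^3$. The cubic part of $h$ therefore vanishes. Write
$$h=h_1f_x+h_2f_y+h_3\,\partial f.$$
As $\partial f\in\mathfrak m^4$ and $g_x,g_y$ are linearly independent, we get $h_1,h_2\in\mathfrak m$.

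Suppose that $\langle\kappa,\partial\rangle=\pm h_3|_B$ is zero. Then $h\in\mathfrak mI$. By surjectivity of $\phi$, there is an element $b'\in b+\mathfrak mP^{-1}$ with $\phi(b')=0$, and so with $db'=0$. By (4) with $\mathfrak a=I$, the vector field $\theta(b')$ preserves $I$. It is congruent to $\partial$ modulo $\mathfrak m$, which contradicts Lemma 4.3. ∎

*Proof of Theorem 4.1.* We take the d-critical locus of Proposition 4.6. Suppose that it has a symmetric obstruction theory. By (3),
$$\langle\kappa,d_2\kappa\rangle=\pm\langle\kappa,\partial\rangle\,\delta[\eta/u'].$$
This is non-zero by Lemmas 4.7 and 4.8, contradicting Proposition 3.2. The last assertion follows from Section 2.2. ∎

**Remark 4.9.** The symmetric semi-perfect obstruction theory of $X$ given by [KL12, Jia18] cannot be replaced by a symmetric obstruction theory. Moreover, $X$ is neither a global critical locus nor an intersection of two Lagrangians, since these have enhancements.

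**Remark 4.10.** Replacing $\eta$ by $\varepsilon\eta$ gives a flat family over $\mathbb A^1$. Its fibre at $0$ is the global critical locus $Y$, and Theorem 4.1 applies to every other fibre. So the existence of an enhancement is not an open condition.

## 5. Existence of enhancements

We now prove the positive result. We introduce explicit presentations of enhancements, and we show that over an affine scheme both their existence and their uniqueness reduce to linear problems.

**Theorem 5.1.** *Let $(X,s)$ be a d-critical locus which is a union of two affine open subschemes. Then $(X,s)$ has an enhancement, and in particular a symmetric obstruction theory. This applies if $X$ is affine or if $\dim X\le1$.*

### 5.1 Koszul models

**Definition 5.2.** A *Koszul model* of $(X,s)$ consists of:

- a closed embedding of $X$ into a smooth scheme $U$, with ideal $I$;
- a vector bundle $F$ of rank $\dim U$ and a surjection $\sigma:F\to I$;
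- a function $f$ representing $s$;
- a map $\lambda:T_U\to F$ with $\sigma\lambda=df$, such that $\lambda_x$ is injective on $T_xX$ for every closed point $x\in X$.

Let $\mathbf Z$ be the spectrum of the Koszul complex $(\Lambda^\bullet F,D)$ of $\sigma$. We view $\lambda\in F\otimes\Omega_U$ as a $1$-form of degree $-1$ on $\mathbf Z$, with the convention that $D$ anticommutes with the de Rham differential $d$. Since $D\lambda=df$, the form $\omega=d\lambda$ is closed for both differentials. It defines a closed $2$-form of degree $-1$.

There are two ways to change a model without changing the homotopy class of $\omega$. The first is the familiar reason why only the class of $f$ modulo $I^2$ matters, cf. [BBJ19, Sect. 6].

**(M1)** For sections $\xi,\xi'$ of $F$, add $\sigma(\xi)\sigma(\xi')$ to $f$ and add $\xi\,d\sigma(\xi')+\xi'\,d\sigma(\xi)$ to $\lambda$. Then $\omega$ changes by $-D(d\xi\,d\xi')$.

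**(M2)** For a section $\chi$ of $\Lambda^2F\otimes\Omega_U$, add $D\chi$ to $\lambda$. Then $\omega$ changes by $-D(d\chi)$.

In both cases $\omega$ changes by $D$ of a $d$-closed form, which is a homotopy of closed $2$-forms. Neither move changes $\lambda_x$ on $T_xX$.

We write $M:F|_X\to\Omega_U|_X$ for the map $\xi\mapsto d\sigma(\xi)$. The kernel of its transpose $M_x^\vee$ is $T_xX$. The composite $M_x\lambda_x$ is the Hessian of $f$, which vanishes on $T_xX$. Counting dimensions, we obtain an isomorphism
$$\lambda_x:T_xX\xrightarrow{\ \cong\ }\ker M_x.\tag{5}$$

**Lemma 5.3.** *The pair $(\mathbf Z,\omega)$ associated to a Koszul model is an enhancement of $(X,s)$.*

*Proof.* We work near a closed point $x$. Choose a symmetric map $c:F_x^\vee\to F_x$ which is non-degenerate on the image of $M_x^\vee$. Then $cM_x^\vee$ induces an isomorphism $T_xU/T_xX\to F_x/\ker M_x$. By (5), the map $\lambda_x+\varepsilon cM_x^\vee$ is invertible for general $\varepsilon\in k$.

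This change of $\lambda_x$ is realized by finitely many moves (M1), so we may assume that $\lambda$ is invertible. Then $(U,f)$ is a critical chart, and $\lambda$ identifies $(\mathbf Z,\omega)$ with $\mathbf{Crit}(f)$. ∎

### 5.2 Existence in the affine case

**Proposition 5.4.** *Every affine d-critical locus has a Koszul model with $U$ affine.*

*Proof.* Embed $X$ in $\mathbb A^N$, and choose a polynomial $f$ representing $s$. We first work with modules over $\mathcal O(X)$, and we use the following notation.

- The modules $T$ and $\Omega$ are the restrictions to $X$ of the tangent and cotangent bundles of $\mathbb A^N$.
- The modules $J$ and $Q$ are the kernel and the image of $d:I/I^2\to\Omega$.
- The submodule $\Theta\subset T$ consists of the vector fields preserving $I$, and $\overline T=T/\Theta$.
- The map $q:T\to I/I^2$ is $v\mapsto v(f)$, and $H=dq$ is the Hessian.

The Hessian vanishes on $\Theta$, so it induces a map $\overline H:\overline T\to Q$.

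Locally, there is a critical chart given by a function $f_0$ on an open subset of $\mathbb A^N$. Define $q_0$ and $H_0$ from $f_0$ in the same way. Then $q_0$ is surjective, $\overline H_0$ is bijective, and $q_0(\Theta)=J$. Since $f-f_0\in I^2$, there is a symmetric map $c:\Omega\to T$ with
$$q=q_0(1+cH_0),\qquad H=H_0(1+cH_0).\tag{6}$$
In particular, $q=q_0$ on $\Theta$.

*Step 1: the vector bundle.* We claim that
$$\overline H^*:\mathrm{Ext}^1(Q,\Theta)\longrightarrow\mathrm{Ext}^1(\overline T,\Theta)$$
is bijective. This can be checked locally. By (6), the endomorphism $\overline H_0^{-1}\overline H$ of $\overline T$ differs from the identity by a map which factors through the free module $T$. It therefore acts as the identity on $\mathrm{Ext}^1(\overline T,\Theta)$, proving the claim.

Thus there is an extension
$$0\longrightarrow\Theta\longrightarrow F\xrightarrow{\ M\ }Q\longrightarrow0$$
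whose pullback along $\overline H$ is $0\to\Theta\to T\to\overline T\to0$. Equivalently, there is a map $\lambda:T\to F$ with $M\lambda=H$ and $\lambda|_\Theta=\mathrm{id}$. Locally, the extension $(T,H_0)$ has the same property, by (6). So $(F,M)$ is locally isomorphic to $(T,H_0)$, and $F$ is projective of rank $N$.

*Step 2: the section.* We look for a map $\sigma:F\to I/I^2$ with $d\sigma=M$ and $\sigma|_\Theta=q|_\Theta$. This is an inhomogeneous linear problem for finitely generated modules. It has the local solutions $q_0$, so it has a global one. Any solution is surjective, because $M$ is onto $Q$ and $q(\Theta)=J$.

*Step 3: compatibility.* The difference $q-\sigma\lambda$ kills $\Theta$ and takes values in $J$. We claim that the map
$$\mathrm{Hom}(Q,J)\oplus\mathrm{Hom}(\overline T,\Theta)\longrightarrow\mathrm{Hom}(\overline T,J),\qquad(e,a)\longmapsto e\overline H+qa,$$
is surjective. This is again a local statement. Given $\gamma:\overline T\to J$, put $e=\gamma\overline H_0^{-1}$. Then $e\overline H=\gamma+\gamma c\overline H_0$ by (6). Since $\Omega$ is free and $q(\Theta)=J$, the map $\gamma c:\Omega\to J$ lifts to a map $a_0:\Omega\to\Theta$. We take $a=-a_0\overline H_0$, which proves the claim.

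Apply the claim to $q-\sigma\lambda$. Replacing $\sigma$ by $\sigma+eM$ and $\lambda$ by $\lambda+a$, we obtain $\sigma\lambda=q$. The conditions of Steps 1 and 2 still hold.

*Step 4: non-degeneracy.* Identify $(F,M)$ locally with $(T,H_0)$. By (6), the map $\nu=\lambda-1-cH_0$ kills $\Theta$ and takes values in $\Theta$, so $\nu^2=0$. On $T_xX=\ker(H_0)_x$, the map $\lambda_x$ agrees with the invertible map $1+\nu_x$. It is therefore injective there.

*Step 5: lifting.* A finite projective module over $\mathcal O(X)$ extends to a vector bundle on an affine scheme $U$, étale over $\mathbb A^N$, in which the preimage of $X$ is $X$ itself [Sta, Tag 07M5]. Extend $F$ in this way, and lift $\sigma$ and $\lambda$. After inverting an element of $1+I$, the map $\sigma:F\to I$ is surjective. The error $df-\sigma\lambda$ takes values in $I^2=\sigma(IF)$, so we can remove it by changing $\lambda$ by a map with values in $IF$. ∎

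### 5.3 Uniqueness in the affine case

All the equivalences in this subsection induce the identity on $X$.

**Lemma 5.5.** *Suppose given a Koszul model on $U$, a smooth morphism $\pi:\widetilde U\to U$ with $\widetilde U$ affine, and a lift of $X$ to a closed subscheme of $\widetilde U$. Then an affine open neighbourhood of $X$ in $\widetilde U$ carries a Koszul model with an equivalent enhancement.*

*Proof.* Let $\widetilde I$ be the ideal of $X$ in $\widetilde U$. We have an exact sequence
$$I/I^2\longrightarrow\widetilde I/\widetilde I^2\longrightarrow\Omega_{\widetilde U/U}|_X\longrightarrow0.$$
Lift a splitting of the last map to $\sigma_1:\Omega_{\widetilde U/U}\to\widetilde I$. Take the bundle $\pi^*F\oplus\Omega_{\widetilde U/U}$, the map $\pi^*\sigma+\sigma_1$, and the pullbacks of $f$ and $\lambda$. After inverting an element of $1+\widetilde I$, this is a Koszul model.

Near $X$, the section $\sigma_1$ is regular and its zero scheme is étale over $U$. So the projection to $\mathbf Z$ is étale and is an isomorphism on truncations. It is therefore an equivalence, and it preserves the forms. ∎

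**Proposition 5.6.** *If $X$ is affine, then any two Koszul models with quasi-affine ambient schemes give equivalent enhancements.*

*Proof.* We first use Jouanolou's device [Jou73] to reduce to a common affine ambient scheme. Write the product of the two ambient schemes as a union of principal open sets $D(h_1),\dots,D(h_r)$ in an affine scheme. Adjoining variables $t_i$ subject to $\sum h_it_i=1$ gives an affine scheme which is smooth over the product. Since $X$ is affine, it lifts to this scheme.

By Lemma 5.5, we may assume that the two models $(F,\sigma,f,\lambda)$ and $(F',\sigma',f',\lambda')$ live on the same affine $U$. By (M1), we may also assume that $f=f'$.

Choose a map $\mu_0:F\to F'$ with $\sigma'\mu_0=\sigma$. Then $\mu_0\lambda-\lambda'$ takes values in $\ker\sigma'$. Consider its class in the first Koszul homology
$$\mathcal H=\ker\sigma'/D(\Lambda^2F'),$$
which is an $\mathcal O(X)$-module. The map
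$$(\lambda,M'^\vee):T_U|_X\longrightarrow(F\oplus F'^\vee)|_X$$
is injective on every fibre, because $\ker M_x'^\vee=T_xX$. It is thus split injective, and every map $T_U|_X\to\mathcal H$ factors through it. Lifting such a factorization, we find
$$\mu_0\lambda-\lambda'=m\lambda+\sum_j z_j\,d\sigma'(\xi_j)+D\chi,$$
where $m:F\to\ker\sigma'$, $z_j\in\ker\sigma'$, $\xi_j\in F'$ and $\chi\in\Lambda^2F'\otimes\Omega_U$.

Put $\mu=\mu_0-m$. Then $\sigma'\mu=\sigma$, so $\mu$ defines a morphism $\mathbf Z'\to\mathbf Z$. It pulls $\lambda$ back to $\mu\lambda$, which is obtained from $\lambda'$ by the moves (M1) for the pairs $(z_j,\xi_j)$ and the move (M2) for $\chi$. So the morphism preserves the symplectic forms up to homotopy.

Finally, $\mu_x\lambda_x=\lambda'_x$ on $T_xX$. By (5), the map $\mu_x$ is an isomorphism $\ker M_x\to\ker M'_x$. Hence $\mathbf Z'\to\mathbf Z$ induces an equivalence of cotangent complexes. Since it is the identity on truncations, it is an equivalence. ∎

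### 5.4 Conclusion of the proof

*Proof of Theorem 5.1.* Write $X=X_1\cup X_2$ with $X_1$ and $X_2$ affine. Proposition 5.4 and Lemma 5.3 give an enhancement of each $X_i$ coming from a Koszul model. The intersection $X_1\cap X_2$ is affine because $X$ is separated, and the two models restrict to Koszul models of it with quasi-affine ambient schemes. By Proposition 5.6, the two enhancements are equivalent there.

Derived schemes and closed forms satisfy Zariski descent [PTVV13, Sect. 1.2]. For a cover by two open sets there is no cocycle condition, so the two enhancements glue.

If $\dim X\le1$, then $X$ is quasi-projective [Sta, Tag 0A26], and every finite set of points lies in an affine open set. Take $X_1$ containing the generic points, and $X_2$ containing the finite set $X\setminus X_1$. ∎

## Bibliography

[BBD+15] C. Brav, V. Bussi, D. Dupont, D. Joyce, and B. Szendrői. Symmetries and stabilization for sheaves of vanishing cycles. *Journal of Singularities*, 11:85–151, 2015.

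[BBJ19] C. Brav, V. Bussi, and D. Joyce. A Darboux theorem for derived schemes with shifted symplectic structure. *Journal of the AMS*, 32(2):399–443, 2019. arXiv:1305.6302.

[Beh09] K. Behrend. Donaldson–Thomas type invariants via microlocal geometry. *Annals of Mathematics*, 170(3):1307–1338, 2009.

[Ill71] L. Illusie. *Complexe cotangent et déformations I*, volume 239 of *Lecture Notes in Mathematics*. Springer, 1971.

[Jia18] Y. Jiang. Symmetric semi-perfect obstruction theory revisited. 2018. arXiv:1811.08480.

[Jou73] J.-P. Jouanolou. Une suite exacte de Mayer–Vietoris en K-théorie algébrique. In *Algebraic K-theory I*, volume 341 of *Lecture Notes in Mathematics*. Springer, 1973.

[Joy15] D. Joyce. A classical model for derived critical loci. *Journal of Differential Geometry*, 101(2):289–367, 2015. arXiv:1304.4508.

[KL12] Y.-H. Kiem and J. Li. Categorification of Donaldson–Thomas invariants via perverse sheaves. 2012. arXiv:1212.6444.

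[KS19] Y.-H. Kiem and M. Savvas. K-theoretic generalized Donaldson–Thomas invariants. 2019. arXiv:1912.04966.

[PT14] R. Pandharipande and R. P. Thomas. Almost closed 1-forms. *Glasgow Mathematical Journal*, 56(1):169–182, 2014.

[PTVV13] T. Pantev, B. Toën, M. Vaquié, and G. Vezzosi. Shifted symplectic structures. *Publications Mathématiques de l'IHES*, 117:271–328, 2013.

[Sch13] T. Schürg. Deriving Deligne–Mumford stacks with perfect obstruction theories. *Geometry & Topology*, 17(1):73–92, 2013.

[Sta] The Stacks project authors. *The Stacks project*. stacks.math.columbia.edu.
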